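\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{se}[theorem]{}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\DeclareMathOperator{\rad}{rad}

\title[A uniform lower bound in the strong $n$-conjecture]{A uniform lower bound\\[1mm] in the strong $n$-conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix an integer $n\geq 5$ and a finite set $F$ of integers $\geq 3$. We prove that for every $\varepsilon>0$, the equation $a_1+\dots+a_n=0$ has infinitely many solutions in pairwise coprime integers, without vanishing proper subsums and with no entry divisible by an element of $F$, such that $\max|a_i|>\rad(a_1\cdots a_n)^{7/5-\varepsilon}$. For $n\geq 6$ this improves the exponent $5/4$ of H\"olzl, Kleine and Stephan, and for $n=5$ it gives an exponent larger than one that is independent of $F$, which their work left open. We also show that the exponent $1+\varepsilon$ for pairwise coprime solutions cannot be restored by discarding a fixed hypersurface.
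\end{abstract}

\maketitle

\section{Introduction}

The \emph{quality} of a tuple $a=(a_1,\dots,a_n)$ of non-zero integers, not all $\pm1$, is
$$q(a)=\frac{\log\max|a_i|}{\log\rad(a_1\cdots a_n)},$$
where $\rad$ denotes the product of the distinct prime divisors. The abc-conjecture predicts that the qualities of coprime triples with sum zero have upper limit $1$. The following is known about longer sums.
\begin{itemize}
\item Browkin and Brzezi\'nski \cite{BB} showed that the upper limit is at least $2n-5$, if one asks only that $\gcd(a_1,\dots,a_n)=1$ and that no proper subsum vanishes.
\item The \emph{strong $n$-conjecture} concerns pairwise coprime tuples. In the version of Browkin \cite{Browkin}, it says that the upper limit is finite. Konyagin proved that it is at least $3/2$ for odd $n\geq5$ (see \cite{Browkin}, and compare the example of Elkies in \cite[p.~542]{DG}).
\item Ramaekers \cite{Ram} conjectured that the upper limit is $1$ for pairwise coprime tuples without vanishing proper subsums.
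\item H\"olzl, Kleine and Stephan \cite{HKS} disproved this for all $n\geq 5$, with the lower bound $5/3$ for odd $n$ and $5/4$ for even $n$ (see \cite{Tan} for a formalisation). They also asked which bounds hold when finitely many divisors are forbidden.
\end{itemize}

We work in the framework of \cite{HKS}. Let $F$ be a finite, possibly empty, set of integers $\geq 3$. Call a tuple $(a_1,\dots,a_n)$ of integers or polynomials \emph{non-degenerate} if $\sum b_ia_i\neq0$ for every non-zero vector $b\in\{-1,0,1\}^n$ that has an entry equal to zero. Let $U(F,n)$ be the set of non-degenerate $n$-tuples of pairwise coprime integers with sum zero in which no entry is divisible by an element of $F$, and put
$$Q(F,n):=\limsup_{a\in U(F,n)}q(a).$$
A lower bound for $Q(F,n)$ is also a lower bound in the problems of Browkin and Ramaekers. Our main result is uniform in both $n$ and $F$.

\begin{theorem}\label{main}
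For every $n\geq5$ and every finite set $F$ of integers $\geq3$, we have
$$Q(F,n)\geq\frac75.$$
\end{theorem}

\begin{remark}
For \emph{five summands} and arbitrary $F$, it is shown in \cite{HKS} that $Q(F,5)>1$. The bound obtained there is $s/(s-1)$ for an integer $s>(9\max F)!$, and the authors point out that they cannot give a bound larger than $1$ that works for all $F$. Theorem \ref{main} settles this.
\end{remark}

\begin{remark}
For \emph{six or more summands} and arbitrary $F$, the bound in \cite{HKS} is $5/4$. If $n$ is even, the theorem therefore improves on \cite{HKS} already for $F=\emptyset$. If $n$ is odd and $5,10\notin F$, their bound $5/3$ remains stronger. We prove lower bounds only: we do not determine $Q(F,n)$, nor show that it is finite.
\end{remark}

\begin{remark}
The \emph{difficulty is local}. The bound $5/3$ comes from the identity
$$(x+1)^5-(x-1)^5=10(x^2+1)^2-8,$$
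in which the factor $10$ is forced by the binomial coefficients. But all entries of a tuple in $U(F,n)$ are odd when $n$ is even, and $F$ may contain $5$. We use an identity with a free parameter, which can be adjusted at each prime to cancel the factors that come from binomial coefficients.
\end{remark}

The proof runs as follows. We first show that a polynomial identity of degree $D$ with $R$ distinct zeros yields the bound $D/(R-1)$, provided that it has a suitable specialisation over each $\Q_p$, and that a constant term can be split into any number of summands. The devices behind these reductions are known: making a variable a high power goes back to the examples of Konyagin and Elkies, and the splitting of constants is taken from \cite{HKS}. We then regard $(x+1)^7-(x-1)^7$ as a cubic polynomial in $x^2$ and write it as a combination of two cubes and a constant. There is a one-parameter family of such expressions, all with $D=7$ and $R=6$. Finally, we show that the local conditions hold at all primes when the parameter is a seventh power in a suitable residue class.

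Vojta's generalisation of the abc-conjecture \cite{Vojta} predicts that $q(a)\leq1+\varepsilon$ outside a proper Zariski closed set, which may depend on $\varepsilon$ (see \cite{LMW} for examples concerning such exceptional sets). One might hope that for pairwise coprime tuples a single closed set serves for all $\varepsilon$, so that Ramaekers's conjecture only lacks some further algebraic conditions. In section \ref{exc} we apply the same reductions to rule this out.

\begin{proposition}\label{dense}
Let $n\geq4$, and let $\Phi\in\C[X_1,\dots,X_{n-1}]$ be a non-zero polynomial. There is a $\delta>0$ such that infinitely many $a\in U(\emptyset,n)$ satisfy $\Phi(a_1,\dots,a_{n-1})\neq0$ and $q(a)>1+\delta$.
\end{proposition}

\section{Reduction to local conditions}

\begin{se}
Let $v_p$ denote the $p$-adic valuation, and let $S$ be the set of odd primes that divide some element of $F$. Every element of $F$ is divisible by $4$ or by a prime in $S$. We call a tuple of elements of $\Q_p$ \emph{admissible} if
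\begin{enumerate}
\item all entries lie in $\Z_p$, and at most one of them is not a unit;
\item if $p\in S$, all entries are units;
\item if $p=2$, no entry lies in $4\Z_2$.
\end{enumerate}
These conditions are open in the $p$-adic topology. A tuple of rational numbers that is admissible at every prime consists of pairwise coprime integers, none of which is divisible by an element of $F$.
\end{se}

\begin{proposition}\label{spec}
Let $g=(g_1,\dots,g_n)$ be a non-degenerate tuple of pairwise coprime polynomials in $\Q[x]$ with sum zero, where constant entries are allowed. Put $D=\max\deg g_i$. Suppose that
\begin{enumerate}
\item[(a)] the product $g_1\cdots g_n$ has exactly $R\geq2$ distinct complex zeros, one of which is rational;
\item[(b)] for every prime $p$ there is an $x_p\in\Q_p$ such that $g(x_p)$ is admissible.
\end{enumerate}
Then there are $\xi_j\in\Q$ with $|\xi_j|\to\infty$ such that $g(\xi_j)\in U(F,n)$ and
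$$\liminf_{j\to\infty}q(g(\xi_j))\geq\frac{D}{R-1}.$$
\end{proposition}

\begin{proof}
After a translation, we may assume that the rational zero is $0$. Choose a finite set of primes $\Sigma\supseteq S\cup\{2\}$ so large that, with $A=\Z[1/p:p\in\Sigma]$, all $g_i$ lie in $A[x]$ and any two of them generate the unit ideal of $A[x]$. For $\xi\in A$, the tuple $g(\xi)$ is then admissible at all $p\notin\Sigma$.

The ring $A$ is dense in $\prod_{p\in\Sigma}\Q_p$, so by (b) there is a non-zero $\xi\in A$ for which $g(\xi)$ is also admissible at all $p\in\Sigma$. Let $L>0$ be an integer divisible by a sufficiently high power of each $p\in\Sigma$, and put
$$\xi_j=\xi(1+L)^j.$$
As $\xi_j\in A$ and $\xi_j\in\xi(1+L\Z_p)$, the tuple $g(\xi_j)$ is admissible at all primes. It is non-degenerate for large $j$, since this only requires $\xi_j$ to avoid the zeros of finitely many non-zero polynomials. Hence $g(\xi_j)\in U(F,n)$ for large $j$.

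Write $g_1\cdots g_n=\kappa x^e\prod_l h_l^{e_l}$ with $\kappa\in\Q^*$ and pairwise non-proportional irreducible polynomials $h_l\in\Z[x]$ prime to $x$. Then $\sum\deg h_l=R-1$. Let $d$ be the denominator of $\xi$. A prime factor of the integer $\prod g_i(\xi_j)$ divides $1+L$, the numerator of $\kappa$ or of $\xi$, or one of the integers $d^{\deg h_l}h_l(\xi_j)$. For large $j$ it follows that
$$\rad\Bigl(\prod g_i(\xi_j)\Bigr)\ll|\xi_j|^{R-1},\qquad\text{whereas}\qquad\max|g_i(\xi_j)|\gg|\xi_j|^D,$$
with implied constants independent of $j$.
\end{proof}

To change the number of summands, we use the following variant of a lemma in \cite[\S2]{HKS}.

\begin{lemma}\label{split}
Let $r\geq2$, let $c$ be a non-zero integer and let $N$ be an odd integer. Consider the tuples $(c_1,\dots,c_r)$ of pairwise coprime integers with sum $c$ whose entries are prime to $N$ and not divisible by $4$. They are Zariski dense in the affine hyperplane $H_c\colon c_1+\dots+c_r=c$.
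\end{lemma}

\begin{proof}
Let $r=2$. By the Chinese remainder theorem, there are infinitely many odd $c_1$ with $c_1\not\equiv c\pmod4$ and $c_1\not\equiv0,c\pmod p$ for all odd primes $p\mid Nc$. Each of them gives a pair $(c_1,c-c_1)$ as required, because $\gcd(c_1,c-c_1)=\gcd(c_1,c)=1$.

For $r>2$, let $c_r\neq c$ be any odd integer prime to $N$, and apply the statement for $r-1$ to $c-c_r$ and $Nc_r$. The Zariski closure of our set thus contains infinitely many parallel hyperplanes of $H_c$, so it equals $H_c$.
\end{proof}

\begin{proposition}\label{pad}
Let $f_1,\dots,f_k\in\Q[x]$ be linearly independent over $\Q$, and suppose that $f_1+\dots+f_k+c=0$ for a non-zero integer $c$.
\begin{enumerate}
\item[(i)] The tuple $(f_1,\dots,f_k,c)$ is non-degenerate.
\item[(ii)] Let $r\geq2$. Suppose that for every prime $p$ there is an $x_p\in\Q_p$ such that $(f_1(x_p),\dots,f_k(x_p))$ is admissible, and that all $f_i(x_2)$ are units. Then for a Zariski dense set of integer points of $H_c$, the tuple $(f_1,\dots,f_k,c_1,\dots,c_r)$ is non-degenerate and satisfies condition \textup{(b)} of Proposition \ref{spec}.
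\end{enumerate}
\end{proposition}

\begin{proof}
Every linear relation between $f_1,\dots,f_k,1$ is a multiple of the given one. This proves (i).

For (ii), note that for all but finitely many $p$, the $f_i$ lie in $\Z_p[x]$ and their product is non-zero modulo $p$, of degree less than $p$. For these primes we may choose $x_p$ anew so that all $f_i(x_p)$ are units. Let $N$ be the product of the primes in $S$ and of the finitely many primes for which some $f_i(x_p)$ is not a unit. Then $N$ is odd. Take $(c_1,\dots,c_r)$ as in Lemma \ref{split}. If $p\mid N$, all $c_j$ are $p$-adic units. If $p\nmid N$, all $f_i(x_p)$ are units, and at most one $c_j$ is divisible by $p$. Since no $c_j$ is divisible by $4$, condition (b) holds.

Now suppose that $\sum b_if_i+\sum b_j'c_j=0$ with coefficients in $\{-1,0,1\}$ that are not all equal. Then all $b_i$ have the same value $b$, and
$$\sum_j(b_j'-b)c_j=0.$$
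This is a non-trivial homogeneous linear equation. As $c\neq0$, it does not hold identically on $H_c$. There are only finitely many such equations, and we discard their solutions.
\end{proof}

\section{Constructing the identity}

\begin{se}\label{notation}
For an integer $\lambda>1$, put
$$\alpha=\frac{4\lambda+5}{3},\qquad\beta=\frac{5\lambda+4}{3},\qquad\gamma=\frac{14}{\lambda^2-1},$$
and define
\begin{gather*}
f_1=(x+1)^7,\qquad f_2=-(x-1)^7,\qquad f_3=\gamma\,(x^2+\alpha)^3,\qquad f_4=-\frac{\gamma}{\lambda}\,(\lambda x^2+\beta)^3,\\
f_5=-128-\frac{896(\lambda-1)^2}{27\lambda}=-\frac{128\,(7\lambda^2+13\lambda+7)}{27\lambda}.
\end{gather*}
\end{se}

\begin{proposition}\label{identity}
We have $f_1+f_2+f_3+f_4+f_5=0$. The polynomials $f_1,\dots,f_4$ are pairwise coprime and linearly independent, and their product has exactly six distinct complex zeros.
\end{proposition}

\begin{proof}
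The relations
\begin{gather*}
3(\alpha-\lambda\beta)=5(1-\lambda^2),\qquad\alpha^2-\beta^2=1-\lambda^2,\\
27(\lambda\alpha^3-\beta^3)=(\lambda^2-1)\bigl(64(\lambda-1)^2+243\lambda\bigr)
\end{gather*}
give
\begin{align*}
f_3+f_4&=\gamma\Bigl((1-\lambda^2)x^6+3(\alpha-\lambda\beta)x^4+3(\alpha^2-\beta^2)x^2+\frac{\lambda\alpha^3-\beta^3}{\lambda}\Bigr)\\
&=-14x^6-70x^4-42x^2+126+\frac{896(\lambda-1)^2}{27\lambda}.
\end{align*}
Since $f_1+f_2=14x^6+70x^4+42x^2+2$, the sum of the five terms vanishes.

The zeros of $f_1,\dots,f_4$ are $-1$, $1$, $\pm\sqrt{-\alpha}$ and $\pm\sqrt{-\beta/\lambda}$, respectively. They are distinct, because $\alpha,\beta>0$ and $\lambda\alpha-\beta=4(\lambda^2-1)/3\neq0$.

Finally, suppose that $\sum_{i=1}^4b_if_i=0$. The coefficient of $x^7$ shows that $b_1=b_2=:b$, and hence
$$(b_3-b)f_3+(b_4-b)f_4=bf_5.$$
The derivatives of $f_3$ and $f_4$ are non-zero multiples of $x(x^2+\alpha)^2$ and $x(\lambda x^2+\beta)^2$, which are not proportional. Thus $b_3=b_4=b$, and then $b=0$ since $f_5\neq0$.
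\end{proof}

\begin{remark}
The derivative of $f_1+f_2$ with respect to $X=x^2$ is $14(3X^2+10X+3)$. The identity is obtained by integrating the representations of this quadratic as a combination of two squares, and $\lambda$ parametrises these. When $\lambda$ is $p$-adically close to $\pm1$, the two cubes nearly coincide and their coefficients become $p$-adically large. This compensates for the factor $14$.
\end{remark}

\section{Choosing the parameter}

Fix $n\geq5$ and $F$. It remains to find a value of $\lambda$ for which a multiple of the identity satisfies the local conditions.

\begin{lemma}\label{mu}
There is an integer $\mu>1$ such that, with $\lambda=\mu^7$,
\begin{enumerate}
\item $\mu\equiv2\pmod4$ if $n=5$, and $\mu$ is odd if $n\geq6$;
\item $v_3(\lambda-1)=3$ and $v_7(\lambda-1)=4$;
\item no prime in $S\setminus\{3,7\}$ divides $\lambda(\lambda^2-1)(7\lambda^2+13\lambda+7)$.
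\end{enumerate}
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, we may treat each prime separately. Condition (2) holds if $\mu\equiv1+21^3\pmod{21^4}$. Let $p\in S\setminus\{3,7\}$. As $p-1\nmid14$, there is a unit $\mu$ modulo $p$ with $\mu^{14}\not\equiv1$. Replacing $\mu$ by $-\mu$ changes $7\lambda^2+13\lambda+7$ by $26\lambda$, so for $p\neq13$ one of $\pm\mu$ satisfies (3) at $p$. For $p=13$, take $\mu\equiv2$, so that $\lambda\equiv-2$.
\end{proof}

\begin{proposition}\label{local}
Let $\lambda$ be as in Lemma \ref{mu}. There are a positive integer $M$ and points $x_p\in\Q_p$, one for each prime $p$, such that $Mf_5\in\Z$ and the following holds.
\begin{enumerate}
\item[(i)] If $n=5$, then $(Mf_1(x_p),\dots,Mf_4(x_p),Mf_5)$ is admissible for every $p$.
\item[(ii)] If $n\geq6$, then $(Mf_1(x_p),\dots,Mf_4(x_p))$ is admissible for every $p$, and consists of units for $p=2$.
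\end{enumerate}
\end{proposition}

\begin{proof}
For each prime $p$, we specify $x_p$ and an integer $k_p\geq0$, and compute the vector
$$w_p=\bigl(v_p(f_1(x_p)),\dots,v_p(f_4(x_p)),v_p(f_5)\bigr).$$
An asterisk stands for a non-negative entry, and $k_p=0$ unless stated otherwise. Observe that
\begin{equation}\label{ab}
\alpha=3+\tfrac43(\lambda-1)\qquad\text{and}\qquad\beta=3+\tfrac53(\lambda-1)
\end{equation}
are integers. There are six cases.
\begin{enumerate}
\item \emph{$p=3$.} Take $x_p=0$. We have $v_3(\gamma)=-3$, and $v_3(\alpha)=v_3(\beta)=1$ by (\ref{ab}). Also $f_5\equiv-128\pmod{3}$. Hence $w_p=(0,0,0,0,0)$.

\item \emph{$p=7$.} Take $x_p=2$. We have $v_7(\gamma)=-3$, and by (\ref{ab}) both $x_p^2+\alpha$ and $\lambda x_p^2+\beta$ are congruent to $7$ modulo $7^4$. Also $f_5\equiv-128\pmod7$. Hence $w_p=(0,0,0,0,0)$.

\item \emph{$p=2$ and $n=5$.} Take $x_p=0$. Here $v_2(\lambda)=7$, $v_2(\gamma)=1$, $v_2(\alpha)=0$ and $v_2(\beta)=2$. Hence $w_p=(0,0,1,0,0)$.

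\item \emph{Either $p=2$ and $n\geq6$, or $p\nmid42$ and $p\mid\lambda^2-1$.} Then $k=k_p:=-v_p(\gamma)$ is positive (for $p=2$, because $8\mid\lambda^2-1$), and $\lambda$ is a unit. Take $x_p=p^{-k}$. Both $x_p^2+\alpha$ and $\lambda x_p^2+\beta$ have valuation $-2k$, so
$$w_p=(-7k,-7k,-7k,-7k,*).$$

\item \emph{$p\nmid42$ and $p\mid\lambda$.} Put $k=k_p:=v_p(\mu)$, so that $v_p(\lambda)=7k$, and take $x_p=p^{-k}$. Now $\gamma$, $\beta$ and $7\lambda^2+13\lambda+7$ are units, and $v_p(\lambda x_p^2)=5k>0$. Hence
$$w_p=(-7k,-7k,-6k,-7k,-7k).$$

\item \emph{$p\nmid42\lambda(\lambda^2-1)$.} Choose $x_p\in\Z$ that is not a zero of $(x^2-1)(x^2+\alpha)(\lambda x^2+\beta)$ modulo $p$. This is possible for $p\geq11$ since the degree is $6$, and for $p=5$ we can take $x_p=0$. Then $w_p=(0,0,0,0,*)$, and the last entry vanishes unless $p\mid7\lambda^2+13\lambda+7$.
\end{enumerate}
Put $M=\prod_pp^{7k_p}$. After $7k_p$ is added to each entry of $w_p$, all entries are non-negative and at most one is positive. In particular, $Mf_5\in\Z$. By Lemma \ref{mu}, a prime $p\in S$ belongs to case (1), (2) or (6) and has $w_p=0$. The assertions about $p=2$ can be read off from cases (3) and (4).
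\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{identity}, we may apply Proposition \ref{pad} to $Mf_1,\dots,Mf_4$ and $c=Mf_5$. If $n=5$, let $g=(Mf_1,\dots,Mf_4,c)$. If $n\geq6$, use Proposition \ref{local}(ii) and Proposition \ref{pad}(ii) to choose
$$g=(Mf_1,\dots,Mf_4,c_1,\dots,c_{n-4}).$$
In both cases, $g$ is a non-degenerate tuple of pairwise coprime polynomials with sum zero. It satisfies condition (a) of Proposition \ref{spec} with $D=7$ and $R=6$, and it satisfies (b) by Proposition \ref{local}(i) or by construction. Therefore $Q(F,n)\geq7/5$.
\end{proof}

\begin{example}
If $F=\emptyset$, a smaller parameter suffices. Let $\lambda=13^7$, $s=(\lambda^2-1)/14$ and $y=13s$, so that $42\mid s$. Multiplying the identity by $y^7$ and putting $t=yx$ gives the sextuple
$$\bigl((t+y)^7,\ -(t-y)^7,\ 13(t^2+\alpha y^2)^3,\ -(13^5t^2+\beta s^2)^3,\ 1,\ -C-1\bigr)$$
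with sum zero, where $C=128s^7(7\lambda^2+13\lambda+7)/27$. It is non-degenerate by the argument in Proposition \ref{pad}. It is admissible at $t=1$ for $p\mid s$, and also for $p=13$, since $C\equiv1\pmod{13}$. All other primes are covered by case (6) above. So this one sextuple already shows that $Q(\emptyset,6)\geq7/5$.
\end{example}

\section{Exceptional sets}\label{exc}

\begin{se}
To avoid a given hypersurface, we need identities of arbitrarily large degree. We take them from a Pad\'e approximation to a power of $1+x$. In this section $F=S=\emptyset$. For a prime $\ell\geq5$, put
$$h=4^\ell,\qquad m=\frac{h-1}{3}=1+4+\dots+4^{\ell-1},$$
and define polynomials in $\Z[x]$ by
$$u_1=h(2mx-1)(x+1)^{2h},\qquad u_2=(2m+1)(hx+1)^2,\qquad u_3=-(u_1+u_2+m).$$
\end{se}

\begin{lemma}\label{pade}
The polynomials $u_1,u_2,u_3$ are linearly independent and pairwise coprime, and their product has at most $2h+1$ distinct complex zeros. For every prime $p$, there is an $x_p\in\Q_p$ such that $(u_1(x_p),u_2(x_p),u_3(x_p),m)$ is admissible, with all entries units if $p=2$.
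\end{lemma}

\begin{proof}
The three polynomials span the same space as $u_1,u_2,1$, which have distinct degrees, so they are linearly independent. The zeros of $u_1$ are $-1$ and $1/(2m)$, and there $u_2>0$ and $u_3<0$. At the zero $-1/h$ of $u_2$, the value
$$u_1(-1/h)=-(2m+h)(1-1/h)^{2h}$$
is not $2$-integral, so $u_3(-1/h)\neq0$. This proves coprimality. Using $h=3m+1$, the binomial theorem gives
$$u_1\equiv-h-2h(2m+1)x-h^2(2m+1)x^2\pmod{x^4},$$
and the right hand side is $-u_2-m$. Thus $x^4\mid u_3$, so $u_3$ has at most $2h-2$ distinct zeros, while $u_1u_2$ has three.

For the local statement we distinguish four cases.
\begin{enumerate}
\item \emph{$p=2$.} Define $x_2$ by $2mx_2-1=4^h/h$. As $m$ is odd and $4^h/h$ is even, $v_2(x_2)=-1$, so $u_1(x_2)=4^h(x_2+1)^{2h}$ is a unit. So is $u_2(x_2)$, because $4\mid h$. Then $-u_3(x_2)$ is a sum of three units of $\Z_2$, and hence a unit.

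\item \emph{$p\nmid2m(2m+1)$.} At $x_p=0$, the tuple is $(-h,2m+1,0,m)$.

\item \emph{$p\mid2m+1$.} At $x_p=-2$, the tuple is congruent to $(m,0,-2m,m)$ modulo $p$.

\item \emph{$p\mid m$.} At $x_p=3$, the tuple is congruent to $(-4^{2h},16,16(4^{6m}-1),0)$ modulo $p$. We have $p\neq3$, since $m\equiv\ell\pmod3$, so $4$ has order $\ell$ modulo $p$. As $6m=2(4^\ell-1)\equiv6\not\equiv0\pmod\ell$, the third entry is a unit.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Proposition \ref{dense}]
Put $r=n-3$ and expand
$$\Phi(X,Y,Z-c_2-\dots-c_r,c_2,\dots,c_r)$$
as a polynomial in $c_2,\dots,c_r$. Let $\Psi\in\C[X,Y,Z]$ be a non-zero coefficient (if $r=1$, then $\Psi=\Phi$). Choose $\ell$ so large that $\Psi(X,Y,m)\neq0$ and $2h\geq\deg\Phi$. The polynomials $u_1^iu_2^j$ with $0\leq j\leq2h$ have pairwise distinct degrees $(2h+1)i+2j$, so $\Psi(u_1,u_2,m)\neq0$ in $\C[x]$. Hence
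\begin{equation}\label{nonzero}
\Phi(u_1,u_2,c_1,\dots,c_r)\neq0\quad\text{in }\C[x]
\end{equation}
on a non-empty Zariski open subset of the hyperplane $c_1+\dots+c_r=m$.

By Lemma \ref{pade} and Proposition \ref{pad}, this subset contains a point for which
$$g=(u_1,u_2,c_1,\dots,c_r,u_3)$$
satisfies the hypotheses of Proposition \ref{spec}, with $D=2h+1$ and $R\leq2h+1$. (For $r=1$, the point is $c_1=m$.) We obtain tuples $g(\xi_j)\in U(\emptyset,n)$ with $\liminf q(g(\xi_j))\geq1+1/(2h)$. By (\ref{nonzero}), $\Phi$ vanishes on only finitely many of them, so any $\delta$ with $0<\delta<1/(2h)$ has the required property.
\end{proof}

\end{document}
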